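\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\noindent{\LARGE A short proof of Zedda's conjecture on Cartan-Hartogs domains}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract}\quad Feng and Tu proved Zedda's conjecture that a
Cartan-Hartogs domain $(\Omega^{B^{d_0}}(\mu),g(\mu))$ has constant coefficient
$a_2$ in the expansion of Rawnsley's $\varepsilon$-function exactly when it is
the complex hyperbolic space. We give a short proof, valid for every base
$\Omega$, every $\mu>0$ and every fibre dimension $d_0$. First, we compute the
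$\varepsilon$-function on a single disc, by summing a binomial series. Second,
we observe that constancy of $a_2$ prescribes the mean and the variance of the
zeros of the Hua polynomial of $\Omega$, and that in rank at least two the
variance is too small. The proof needs no decomposition of polynomials under the
isotropy group, no curvature computation and no classification of bounded
symmetric domains.

\smallskip
\noindent\textbf{Key words:} Bergman kernels $\cdot$ Cartan-Hartogs domains
$\cdot$ Hua polynomials $\cdot$ K\"ahler metrics

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 32A25 $\cdot$ 32M15
$\cdot$ 32Q15

\section{Introduction}

Weighted Bergman kernels have an asymptotic expansion whose coefficients are
curvature invariants; see Catlin \cite{Cat}, Zelditch \cite{Zel} and Lu
\cite{Lu} for compact manifolds, and Engli\v{s} \cite{E} and Ma-Marinescu
\cite{MM} for noncompact ones. The first nontrivial coefficient is half the
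scalar curvature, a fact that underlies Donaldson's work \cite{Don} on constant
scalar curvature metrics. This note concerns the constancy of the next
coefficient.

Let $g$ be a K\"ahler metric on a simply connected bounded domain
$D\subset\mathbb C^n$, with K\"ahler form
$\omega=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\varphi$. For $\alpha>0$,
write $\mathcal H_\alpha$ for the space of holomorphic functions in
$L^2(D,e^{-\alpha\varphi}\omega^n/n!)$ and $K_\alpha$ for its reproducing
kernel. Rawnsley's $\varepsilon$-function \cite{R,CGR} is
\[
 \varepsilon_\alpha(x):=e^{-\alpha\varphi(x)}K_\alpha(x,\overline x),\qquad x\in D.
\]
It is invariant under every holomorphic isometry $F$ of $(D,g)$. Indeed,
$\varphi\circ F-\varphi=2\operatorname{Re}u$ with $u$ holomorphic, and
$f\mapsto e^{-\alpha u}(f\circ F)$ is a unitary operator on
$\mathcal H_\alpha$.

Now fix an irreducible bounded symmetric domain $\Omega\subset\mathbb C^d$ in
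its Harish-Chandra realization, with genus $p$, Euclidean volume $V$ and Bergman
kernel $K$. Its generic norm is $N(z):=(VK(z,\overline z))^{-1/p}$. Given a real
number $\mu>0$ and an integer $d_0\geq1$, put $n:=d+d_0$. The Cartan-Hartogs
domain
\[
 M=\Omega^{B^{d_0}}(\mu):=\left\{(z,w)\in\Omega\times\mathbb C^{d_0}:
 \|w\|^2<N(z)^\mu\right\}
\]
carries the K\"ahler metric $g(\mu)$ given by
\[
 \omega(\mu):=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\Phi,\qquad
 \Phi(z,w):=-\log\left(N(z)^\mu-\|w\|^2\right).
\]
If $\Omega$ is the unit ball $B^d$ and $\mu=1$, this is the complex hyperbolic
space $(B^n,g_{hyp})$. In general, $\varepsilon_\alpha$ is a polynomial in
$\alpha$ for large $\alpha$,
\begin{equation}\label{expansion}
 \varepsilon_\alpha(z,w)=\sum_{j=0}^{n}a_j(z,w)\,\alpha^{n-j},
\end{equation}
as was shown in \cite{FT} and will be shown again in Theorem \ref{eps}.

For $d_0=1$, Loi and Zedda \cite{LZ} proved that a multiple of $g(\mu)$ can be
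balanced only in the hyperbolic case, and Zedda obtained the following result
from the curvature formula for $a_2$.

\begin{Theorem}[Zedda \cite{Z1}]
For $d_0=1$, constancy of $a_2$ forces $g(\mu)$ to be K\"ahler-Einstein.
\end{Theorem}

She conjectured the sharper statement below, which Feng and Tu established for
all $d_0$.

\begin{Theorem}[Feng-Tu {\cite[Theorem 1.3]{FT}}]\label{main}
For any $\Omega$, $\mu$ and $d_0$, the function $a_2$ in \eqref{expansion} is
constant if and only if there is a biholomorphic isometry from
$(\Omega^{B^{d_0}}(\mu),g(\mu))$ onto $(B^{d+d_0},g_{hyp})$.
\end{Theorem}

The proof in \cite{FT} finds $K_\alpha$ by means of the Peter-Weyl
decomposition, the Faraut-Kor\'anyi expansion and an identity for differential
operators. It then evaluates two finite differences of the Hua polynomial in
closed form and tests the resulting equation in seven cases, following Cartan's
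list. Bi and Tu \cite{BT} gave a second proof for $d_0=1$. They start from
Zedda's curvature computations, reach an equation for the norm of the curvature
tensor of $\Omega$, and again treat the types one at a time. Feng \cite{F}
computed $a_1$ and $a_2$ from the curvature for a wider family of metrics, and
found the invariant complete ones for which both are constant. Zedda \cite{Z2}
deduced from \cite{FT} the analogue of Theorem \ref{main} for
$a_3,\dots,a_n$.

Our purpose is to give a simpler proof of Theorem \ref{main}. Apart from the
basic properties of $\Omega$, the only result we quote is the classical value
\eqref{hua} of $\int_\Omega N^s$, which is also a starting point of \cite{FT}.
There are two simplifications. The $\varepsilon$-function is determined by its
restriction to one disc, where only the powers of one coordinate contribute to
the kernel. More importantly, the finite differences and the case analysis are
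replaced by a single estimate: the zeros of the Hua polynomial form concentric
arithmetic progressions, so their variance is at most that of the longest
progression (Lemma \ref{variance}). To our knowledge this argument is new.

The other ingredients have earlier sources, although we prove them here. The
automorphisms in Lemma \ref{vol} come from Wang-Yin-Zhang-Roos \cite{WYZR}, and
their use to find the volume form follows \cite{FT}. Summing over powers of a
fibre variable is the Forelli-Rudin construction (see Ligocka \cite{Lig}).
Expanding the Hua polynomial in rising factorials goes back to Yin-Lu-Roos
\cite{YLR}. Theorem \ref{eps} and Corollary \ref{a2} are, in different notation
and up to normalization, Theorem 3.1 and Corollary 3.2 of \cite{FT}. Products of
Hua polynomials are compared with $(x-1)\cdots(x-d)$ in the study of balanced
metrics in \cite{FT2}.

Section 2 computes the kernel on the disc, Section 3 derives
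$\varepsilon_\alpha$ and $a_2$, and Section 4 contains the variance estimate and
the proof of Theorem \ref{main}.

\section{The reproducing kernel of $\mathcal H_\alpha$ on a disc}

We recall some standard facts; see \cite{FK,FKKLR}. The domain $\Omega$ is
convex, circular and homogeneous. From the corresponding properties of the
Bergman kernel we have $0<N\leq N(0)=1$, $N(e^{\sqrt{-1}\theta}z)=N(z)$, and
\begin{equation}\label{transf}
 N(\gamma(z))^p=|J\gamma(z)|^2N(z)^p,\qquad\gamma\in\operatorname{Aut}(\Omega),
\end{equation}
where $J$ denotes the complex Jacobian determinant. Let $r$ be the rank of
$\Omega$ and $a,b\geq0$ its characteristic multiplicities, so that
$p=(r-1)a+b+2$ and $d=r(b+1)+r(r-1)a/2$. The integers $\ell_j:=p-1-(j-1)a$
therefore satisfy
\begin{equation}\label{ell}
 p-1=\ell_1\geq\ell_2\geq\dots\geq\ell_r\geq1,\qquad\ell_1+\dots+\ell_r=d.
\end{equation}
If $r=1$, then $\Omega=B^d$ and $N(z)=1-\|z\|^2$.

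Write $(s)_k:=s(s+1)\cdots(s+k-1)$, and let $d\lambda$ be Lebesgue measure.
Hua's integral formula (\cite{Hua}; see \cite{FK,YLR} for general $\Omega$)
states that for $s>-1$
\begin{equation}\label{hua}
 \int_\Omega N^s\,d\lambda=V\,\frac{\chi(0)}{\chi(s)},\qquad\text{where}\quad
 \chi(s):=\prod_{j=1}^r\Big(s+1+(j-1)\frac a2\Big)_{\ell_j}
\end{equation}
is the Hua polynomial. We set
\[
 P(x):=\mu^{-d}\chi(\mu x-p),\qquad X(z,w):=1-\frac{\|w\|^2}{N(z)^\mu}.
\]
Thus $P$ is monic of degree $d$, the function $X$ maps $M$ onto $(0,1]$, and
$e^{-\Phi}=N^\mu X$. Note that $M$ is homeomorphic to $\Omega\times B^{d_0}$,
hence simply connected. For $|t|<1$, let $q_t$ be the point of $M$ with $z=0$
and $w=(t,0,\dots,0)$.

\begin{Lemma}\label{vol}
Every point of $M$ is sent to some $q_t$, $0\leq t<1$, by a holomorphic isometry
that preserves $X$. Moreover, there is a constant $c>0$ such that
\begin{equation}\label{volume}
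 \frac{\omega(\mu)^n}{n!}=c\,X^{-n-1}N^{-p-\mu d_0}\,d\lambda.
\end{equation}
\end{Lemma}

\begin{proof}
For $\gamma\in\operatorname{Aut}(\Omega)$ and a unitary matrix $U$, choose a
holomorphic branch $\psi=(J\gamma)^{\mu/p}$ and put
$F(z,w):=(\gamma(z),\psi(z)Uw)$. By \eqref{transf},
$(N\circ\gamma)^\mu=|\psi|^2N^\mu$. Hence $X\circ F=X$ and
$\Phi\circ F=\Phi-\log|\psi|^2$, so $F$ is a holomorphic isometry of $M$. As
$\Omega$ is homogeneous, suitable $\gamma$ and $U$ move any given point to some
$q_t$ with $0\leq t<1$.

Since $|JF|^2=|J\gamma|^2|\psi|^{2d_0}=(N\circ\gamma/N)^{p+\mu d_0}$, both sides
of \eqref{volume} are invariant under these maps $F$. It is thus enough to check
\eqref{volume} at $q_t$. There $X=1-t^2$, and $dN(0)=0$ because $N$ is even. So
the complex Hessian of $\Phi$ at $q_t$ is the block diagonal matrix
\[
 \operatorname{diag}\left(X^{-1}H,\ X^{-2},\ X^{-1}I_{d_0-1}\right),\qquad
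 H:=-\Big(\frac{\partial^2N^\mu}{\partial z_i\partial\overline{z_j}}(0)\Big)>0.
\]
Its determinant is $X^{-n-1}\det H$, which gives \eqref{volume} with
$c=\pi^{-n}\det H$.
\end{proof}

From now on, $\alpha>\max\{n,(p-1)/\mu\}$.

\begin{Lemma}\label{kernel}
There is a constant $C>0$, independent of $\alpha$, such that for $0\leq t<1$
\[
 K_\alpha(q_t,\overline{q_t})
 =C\sum_{m=0}^\infty(\alpha-n)_{d_0+m}\,P(\alpha+m)\,\frac{t^{2m}}{m!}.
\]
\end{Lemma}

\begin{proof}
By \eqref{volume} and the substitution $w=N(z)^{\mu/2}u$,
\[
 \|w_1^m\|_{\mathcal H_\alpha}^2
 =c\int_\Omega N^{\mu(\alpha+m)-p}\,d\lambda
 \int_{B^{d_0}}|u_1|^{2m}(1-\|u\|^2)^{\alpha-n-1}\,d\lambda(u).
\]
The first integral is given by \eqref{hua}. The second is a beta integral, equal
to $\pi^{d_0}m!/(\alpha-n)_{d_0+m}$. Hence, with
$C:=\mu^d/(c\,\pi^{d_0}V\chi(0))$,
\begin{equation}\label{norm}
 \|w_1^m\|_{\mathcal H_\alpha}^{-2}
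 =C\,(\alpha-n)_{d_0+m}\,P(\alpha+m)/m!.
\end{equation}

Let $f:=K_\alpha(\,\cdot\,,\overline{q_t})$. Multiplying all coordinates except
$w_1$ by $e^{\sqrt{-1}\theta}$ preserves the measure and fixes $q_t$, so it
fixes $f$. The Taylor series of $f$ at the origin therefore involves only $w_1$,
and by the identity theorem $f(z,w)=f(q_{w_1})=\sum_mf_mw_1^m$ on $M$. The
measure is also invariant under rotations of $w_1$, so the reproducing property
gives
$t^m=\langle w_1^m,f\rangle=\overline{f_m}\,\|w_1^m\|^2_{\mathcal H_\alpha}$.
Thus $f(q_t)=\sum_mt^{2m}\|w_1^m\|_{\mathcal H_\alpha}^{-2}$, and \eqref{norm}
completes the proof.
\end{proof}

\section{The $\varepsilon$-function and its coefficient $a_2$}

The polynomials $(x-d)_{d-k}$, $0\leq k\leq d$, are monic of degrees
$d,d-1,\dots,0$. So there are unique real numbers $b_0=1,b_1,\dots,b_d$ with
\begin{equation}\label{newton}
 P(x)=\sum_{k=0}^db_k\,(x-d)_{d-k}.
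\end{equation}
We put $b_2:=0$ if $d=1$.

\begin{Theorem}\label{eps}
For $\alpha>\max\{n,(p-1)/\mu\}$, we have on $M$
\begin{equation}\label{epsilon}
 \varepsilon_\alpha=C\sum_{k=0}^db_k\,X^k\prod_{i=k+1}^n(\alpha-i).
\end{equation}
\end{Theorem}

\begin{proof}
Both sides are invariant under the isometries of Lemma \ref{vol}, so we may work
at $q_t$, where $t^2=1-X$ and $e^{-\alpha\Phi}=X^\alpha$. Insert \eqref{newton}
into Lemma \ref{kernel} and use
\[
 (\alpha-n)_{d_0+m}\,(\alpha+m-d)_{d-k}=(\alpha-n)_{n-k+m}
 =(\alpha-n)_{n-k}\,(\alpha-k)_m.
\]
This gives
\[
 \varepsilon_\alpha=CX^\alpha\sum_{k=0}^db_k\,(\alpha-n)_{n-k}
 \sum_{m=0}^\infty(\alpha-k)_m\frac{(1-X)^m}{m!}.
\]
The inner sum is the binomial series of $X^{k-\alpha}$, and \eqref{epsilon}
follows.
\end{proof}

\begin{Corollary}\label{a2}
The coefficient $a_2$ is constant on $M$ if and only if $b_1=b_2=0$.
\end{Corollary}

\begin{proof}
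The coefficient of $\alpha^{n-2}$ in \eqref{epsilon} is
\[
 a_2=C\Big(\sum_{1\leq i<j\leq n}ij\;-\;(2+\dots+n)\,b_1X\;+\;b_2X^2\Big).
\]
Here $n\geq2$, and $X$ takes every value in $(0,1]$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Zeros of polynomials are counted with multiplicity. The variance of a finite
list of real numbers is the average of their squared distances from their mean.

\begin{Lemma}\label{variance}
If the zeros of $P$ have the same mean and the same variance as $1,2,\dots,d$,
then $r=1$ and $\mu=1$.
\end{Lemma}

\begin{proof}
An arithmetic progression with $\ell$ terms and difference $1$ has variance
$(\ell^2-1)/12$. By \eqref{hua}, the zeros of the $j$-th factor of $\chi(y-p)$
form such a progression, namely
\[
 1+(j-1)\frac a2,\quad 2+(j-1)\frac a2,\quad\dots,\quad p-1-(j-1)\frac a2,
\]
with $\ell_j$ terms and mean $p/2$. As this mean does not depend on $j$, the
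zeros of $\chi(y-p)$ have mean $p/2$ and, by \eqref{ell}, variance
\[
 \sum_{j=1}^r\frac{\ell_j}{d}\cdot\frac{\ell_j^2-1}{12}
 \leq\frac{\ell_1^2-1}{12}=\frac{p(p-2)}{12}.
\]
These zeros are $\mu$ times the zeros of $P$, so the hypothesis yields
\[
 \mu(d+1)=p,\qquad\mu^2(d^2-1)\leq p(p-2).
\]
Dividing the inequality by the square of the equation, we get
$1-\frac2{d+1}\leq1-\frac2p$, that is, $d\leq p-1$. By \eqref{ell} this reads
$\ell_1+\dots+\ell_r\leq\ell_1$. Hence $r=1$, $p=d+1$ and $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a_2$ is constant. Then $b_1=b_2=0$ by Corollary \ref{a2}. By
\eqref{newton}, the difference $P(x)-(x-1)\cdots(x-d)$ vanishes if $d\leq2$, and
has degree at most $d-3$ otherwise. In either case the zeros of $P$ have the
same sum and the same sum of squares as $1,\dots,d$, hence the same mean and
variance. Lemma \ref{variance} gives $r=1$ and $\mu=1$. Thus $M=B^n$ and
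$\Phi=-\log(1-\|z\|^2-\|w\|^2)$, so $g(\mu)=g_{hyp}$.

Conversely, suppose that $(M,g(\mu))$ is biholomorphically isometric to
$(B^n,g_{hyp})$. Then its holomorphic isometries act transitively. They preserve
$\varepsilon_\alpha$, so $\varepsilon_\alpha$ is constant on $M$ for all large
$\alpha$, and hence so is $a_2$.
\end{proof}

\begin{Remark}
The same argument recovers Zedda's extension \cite{Z2}. Let $2\leq j\leq n$. By
\eqref{epsilon}, for $k\leq\min\{j,d\}$ the coefficient of $X^k$ in $a_j$ is
$(-1)^{j-k}Cb_k$ times an elementary symmetric function of $k+1,\dots,n$, which
is positive. So constancy of $a_j$ forces $b_1=b_2=0$, and therefore
$\Omega=B^d$ and $\mu=1$. The same conclusion holds if $\varepsilon_\alpha$ is
constant for a single $\alpha>\max\{n,(p-1)/\mu\}$, since \eqref{epsilon} then
gives $b_1=\dots=b_d=0$; compare \cite{LZ}.
\end{Remark}

\end{document}
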